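\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cW}{\mathcal W}

\numberwithin{equation}{section}

\begin{document}

\title{Entropy jumps and spectral gap without log-concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\renewcommand{\thefootnote}{}
\footnotetext{2020 \emph{Mathematics Subject Classification}: 94A17, 60F05.}
\footnotetext{\emph{Key words and phrases}: Entropy, Fisher information, spectral gap, Shannon--Stam inequality, central limit theorem.}
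\renewcommand{\thefootnote}{\arabic{footnote}}

\begin{abstract}
We show that an isotropic random vector in $\R^d$ with spectral gap $c$ gains, under normalized convolution with itself, at least the fraction $\max\{\frac{c}{2+c},\frac{c}{1+19c}\}$ of the entropy that separates it from the Gaussian. The bound does not involve $d$ and requires no convexity; Ball and Nguyen had obtained the fraction $\frac{c}{4+4c}$ for log-concave vectors. No fraction larger than $c$ is possible, so our constant is asymptotically optimal as $c\to0$. We also treat summands with different laws, and obtain a dimension-free $1/n$ rate in the entropic central limit theorem.
\end{abstract}

\section{Introduction}

The entropy of a random vector $X$ with density $f$ on $\R^d$ is
$$\Ent(X)=-\int_{\R^d}f\log f .$$
All random vectors in this paper have a finite second moment, so this quantity is well defined in $[-\infty,\infty)$. We call $X$ \emph{isotropic} when $\E X=0$ and $\Cov(X)=\Id$. The letter $G$ stands for a standard Gaussian vector, and $\gamma$ for its density. The entropy and the Fisher information of $X$ relative to $G$ are
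$$D(X)=\int_{\R^d}f\log\frac f\gamma,\qquad I(X)=\int_{\R^d}f\,\Big|\nabla\log\frac f\gamma\Big|^2 .$$
For isotropic $X$ one has $D(X)=\Ent(G)-\Ent(X)$.

Suppose that $X$ has finite entropy and let $Y$ be an independent copy of it. By the Shannon--Stam inequality \cite{S}, the \emph{entropy jump}
$$\delta(X):=\Ent\Big(\frac{X+Y}{\sqrt2}\Big)-\Ent(X)$$
is non-negative, and it vanishes only for Gaussians. One would like to know that $\delta(X)$ is at least a fixed fraction of $D(X)$ when $X$ is isotropic. Mixtures of Gaussians show that this is false in general (see \cite{CFP1}), and the usual way to exclude them is a Poincar\'e inequality. We say that $X$ has \emph{spectral gap at least} $c>0$ if
\begin{equation}\label{gap}
c\,\Var\big(u(X)\big)\le \E|\nabla u(X)|^2
\end{equation}
for all smooth $u$ such that $u(X)$ is square integrable. For isotropic $X$, linear functions show that $c\le1$.

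On the line, Ball, Barthe and Naor \cite{BBN} deduced from \eqref{gap} that $\delta(X)\ge\frac{c}{2+2c}D(X)$. The constant was raised to $\frac c{2+c}$ by Artstein, Ball, Barthe and Naor \cite{ABBN} and by Johnson and Barron \cite{JB}. In higher dimensions there are two kinds of results. Ball and Nguyen \cite{BN} obtained the dimension-free constant $\frac{c}{4+4c}$ for \emph{log-concave} $X$, and left open whether the inequality for marginals behind their proof holds without that assumption. Eldan and Mikulincer \cite{EM} and Bizeul \cite{Bi} went on to pairs of different laws, still log-concave; see also \cite{Co} for radially symmetric vectors. Under \eqref{gap} alone, the best constant we know of is $\frac{c}{2d+c}$. It is due to Deng, Wang and Xu \cite{DWX}, who carried the argument of \cite{JB} over to $\R^d$.

Our main result removes both the dimension and the log-concavity, and identifies the best constant to first order in $c$.

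\begin{theorem}\label{main}
Let $X$ be an isotropic random vector in $\R^d$ with finite entropy and spectral gap at least $c$, and let $Y$ be an independent copy of $X$. Then
\begin{equation}\label{jump}
\Ent\Big(\frac{X+Y}{\sqrt2}\Big)-\Ent(X)\ \ge\ \max\Big\{\frac{c}{2+c},\,\frac{c}{1+19c}\Big\}\,\big(\Ent(G)-\Ent(X)\big).
\end{equation}
Conversely, for every $d\ge1$, $c\in(0,1)$ and $\kappa>c$, some $X$ satisfying these hypotheses has $\delta(X)<\kappa D(X)$.
\end{theorem}

The best constant is therefore $c+O(c^2)$, uniformly in the dimension. For $c<1/18$ the bound \eqref{jump} improves on \cite{ABBN,JB} even when $d=1$. The first of the two constants in \eqref{jump} is a special case of an estimate for arbitrary weighted sums.

\begin{theorem}\label{sums}
Let $X_1,\dots,X_n$ be independent isotropic random vectors in $\R^d$, each with spectral gap at least $c$. Let $\sum a_i^2=1$ and put $\alpha=\sum a_i^4$. Then
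$$D\Big(\sum_{i=1}^n a_iX_i\Big)\le\frac{2\alpha}{2\alpha+c(1-\alpha)}\,\max_i D(X_i),$$
and the same inequality holds with $I$ in place of $D$.
\end{theorem}

For $d=1$ and identically distributed summands this is the theorem of \cite{ABBN}, so the one-dimensional constant holds unchanged in all dimensions. For two summands we can also let the covariances differ. The normalization in the next statement can always be reached by applying one linear map to both vectors.

\begin{theorem}\label{pairs}
Let $X_1,X_2$ be independent centered random vectors in $\R^d$ with finite entropy, each with spectral gap at least $c$, and such that $\Cov(X_1)+\Cov(X_2)=2\,\Id$. For $\lambda\in(0,1)$ and $Z=\sqrt\lambda\,X_1+\sqrt{1-\lambda}\,X_2$ we have
$$\lambda D(X_1)+(1-\lambda)D(X_2)-D(Z)\ge\frac{c}{2+c}\,\lambda(1-\lambda)\big(D(X_1)+D(X_2)\big).$$
If both vectors are isotropic, $\frac c{2+c}$ can be replaced by $\frac c{1+c}$. The same statements hold for $I$ when $I(X_1)$ and $I(X_2)$ are finite.
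\end{theorem}

For log-concave vectors, \cite{EM} gives such an entropy inequality with a constant that is cubic in the spectral gap and degenerates with the least eigenvalues of the covariances. For isotropic log-concave vectors, \cite{Bi} gives the constant $c/4$.

The second constant in \eqref{jump} needs one more ingredient, which does not involve the spectral gap.

\begin{theorem}\label{hess}
Let $X$ be isotropic with finite entropy. Let $f_t$ be the density of $X_t=X+\sqrt t\,G$, with $G$ independent of $X$, and let $H_t=-\Hess(\log f_t)(X_t)$. Then, for the Hilbert--Schmidt norm,
$$\delta(X)\ge\frac1{12}\int_0^\infty t\;\E\|H_t-\E H_t\|^2\,dt .$$
\end{theorem}

For log-concave $X$, the marginal inequality of Ball and Nguyen yields this estimate with the constant $1/4$, after two integrations and a change of time. We shall see that their inequality is false without log-concavity, although this consequence of it survives. A related lower bound for general laws, in which the fluctuations are divided by a random matrix, is \cite[Lemma 2]{EM}.

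Let us describe the method. The score of a sum is a conditional expectation of the scores of the summands. As in \cite{BBN,ABBN,JB}, one gains in the Fisher information inequality by exhibiting random vectors orthogonal to it. We build them from the kernels that Courtade, Fathi and Pananjady \cite{CFP2} attach to a Poincar\'e inequality, multiplied by the score of another summand; for a Gaussian summand, products of this type occur in \cite{NPS}. The new point is that the score of the sum is a gradient. Its derivative is a symmetric matrix, so the kernel may be \emph{transposed}, and this is what removes the dimension. Theorem~\ref{hess} comes from a second device, which is to smooth the two summands with overlapping pieces of one Brownian path.

Section~\ref{s:classical} collects the facts we need about Fisher information and the heat semi-group. Section~\ref{s:score} contains the transposition argument, and Section~\ref{s:sums} derives Theorems~\ref{sums} and~\ref{pairs} from it. Theorem~\ref{hess} is proved in Section~\ref{s:production} and Theorem~\ref{main} in Section~\ref{s:main}. The last section is about the central limit theorem.

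\section{Classical facts on Fisher information and the heat semi-group}\label{s:classical}

Symmetric matrices are ordered as quadratic forms. We often use that $\Tr(AB)\le\Tr(AB')$ when $A\ge0$ and $B\le B'$.

Call $X$ \emph{regular} if it can be written as $X'+\sigma G$, with $\sigma>0$ and $G$ independent of $X'$. Its density $f$ is then smooth and positive, and its \emph{score} $\rho_X=-\nabla\log f$ satisfies $\rho_X(X)=\E[G\,|\,X]/\sigma$. The derivatives of $\rho_X$, evaluated at $X$, are polynomials in the conditional moments of $G$ given $X$, so they have moments of every order. Adding an independent vector to a regular one gives a regular vector.

A smooth function $u$ is \emph{admissible} for $X$ if $u(X)$ and $\nabla u(X)$ are square integrable. If $X$ is regular and $u$ is admissible, integration by parts with a cut-off gives
\begin{equation}\label{ibp}
\E[u(X)\rho_X(X)]=\E[\nabla u(X)].
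\end{equation}
Hence $\rho_X(X)$ is centered, $\E[\rho_X(X)X^T]=\Id$, and the Fisher information matrix
$$A_X:=\E[\rho_X(X)\rho_X(X)^T]=\E[\nabla\rho_X(X)]$$
is positive definite. We write $J(X)=\Tr A_X$, so that $I(X)=J(X)-2d+\E|X|^2$. Expanding the product gives the Cram\'er--Rao inequality in the form
\begin{equation}\label{CR}
\Cov(X)-A_X^{-1}=\Cov\big(A_X^{-1}\rho_X(X)-X\big)\ge0 .
\end{equation}
Finally, if $X$ is regular, $a\ne0$ and $Z=aX+\Omega$ with $\Omega$ independent of $X$, then \cite{S,Bl}
\begin{equation}\label{proj}
\E[\rho_X(X)\,|\,Z]=a\,\rho_Z(Z).
\end{equation}

\begin{lemma}\label{deficit}
Let $X_1,\dots,X_n$ be independent, centered and regular, and put $\rho_i=\rho_{X_i}(X_i)$. Let $Z=\sum a_iX_i$, where $\sum a_i^2=1$ and $a_i\neq0$. If $\Theta$ is a square integrable random vector with $\E[\Theta\cdot\rho_Z(Z)]=0$, then for every $s\in\R$
$$\sum a_i^2I(X_i)-I(Z)=\sum a_i^2J(X_i)-J(Z)\ \ge\ 2s\,\E\Big[\Theta\cdot\sum a_i\rho_i\Big]-s^2\,\E|\Theta|^2 .$$
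\end{lemma}

\begin{proof}
The equality holds because $\E|Z|^2=\sum a_i^2\E|X_i|^2$. Put $r=\sum a_i\rho_i-\rho_Z(Z)$. By \eqref{proj} we have $\E|r|^2=\sum a_i^2J(X_i)-J(Z)$. Now expand $\E|r-s\Theta|^2\ge0$.
\end{proof}

For any $X$, let $X_t=X+\sqrt t\,G$ with $G$ independent of $X$, and let $\widehat X_t=X_t/\sqrt{1+t}$. The latter is the Ornstein--Uhlenbeck evolute of $X$ at time $\frac12\log(1+t)$. We use the following standard facts, for which see \cite{Ba,CS,BGL}. De Bruijn's formula
\begin{equation}\label{dB}
D(X)=\int_0^\infty I(\widehat X_t)\,\frac{dt}{2(1+t)}
\end{equation}
holds in $[0,\infty]$. We have $I(\widehat X_t)\le I(X)$, and $I$ is lower semi-continuous for convergence in law. Poincar\'e constants are subadditive under convolution, so if $X$ has spectral gap at least $c$, with $c\le1$, then so does $\widehat X_t$. Lastly, if $\sum a_i^2=1$, the evolute of an independent sum $\sum a_iX_i$ has the law of the same combination of independent evolutes. These facts immediately give:

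\begin{lemma}\label{transfer}
Let $X_1,\dots,X_n$ be independent, $\sum a_i^2=1$ and $p_1,\dots,p_n>0$. If the inequality $I(\sum a_iX_i)\le\sum p_iI(X_i)$ holds for the independent evolutes of the $X_i$ at every $t>0$, then it holds for the $X_i$ themselves, and also $D(\sum a_iX_i)\le\sum p_iD(X_i)$.
\end{lemma}

In the remainder of this section $X$ is isotropic with finite entropy. Write $\rho_t$ and $A_t$ for the score and the Fisher information matrix of $X_t$. Then $H_t=\nabla\rho_t(X_t)$ has mean $A_t$. Put
$$W_t=\E\big[(H_t-A_t)^2\big],\qquad w(t)=\Tr W_t,\qquad \cW=\int_0^\infty t\,w(t)\,dt,$$
so that $\cW$ is the integral in Theorem~\ref{hess}. From \eqref{CR} and $\rho_t(X_t)=\E[G\,|\,X_t]/\sqrt t$ we get
\begin{equation}\label{Abounds}
\frac{\Id}{1+t}\le A_t\le\frac{\Id}{t}.
\end{equation}
The heat equation reads $\partial_t\rho_{t,k}=\frac12\Delta\rho_{t,k}-\rho_t\cdot\nabla\rho_{t,k}$ for the coordinates of the score. Integrating by parts, it gives $\frac{d}{dt}\E[\rho_{t,k}\rho_{t,l}]=-\E[\nabla\rho_{t,k}\cdot\nabla\rho_{t,l}]$, with all functions evaluated at $X_t$. This is the well-known formula for the information production,
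\begin{equation}\label{riccati}
\frac{d}{dt}A_t=-\E[H_t^2]=-A_t^2-W_t .
\end{equation}
Set
$$P_t=A_t-\frac{\Id}{1+t},\qquad F(t)=\Tr P_t,\qquad L(t)=\Tr\big[(\Id-tA_t)P_t\big].$$
Both $F$ and $L$ are non-negative by \eqref{Abounds}. With $Z=(X+Y)/\sqrt2$, formula \eqref{dB} becomes
\begin{equation}\label{dB2}
2D(X)=\int_0^\infty F(t)\,dt,\qquad 2\delta(X)=\int_0^\infty\big(J(X_t)-J(Z_t)\big)\,dt .
\end{equation}

\begin{lemma}\label{Lint}
We have $\cW\le2D(X)<\infty$ and
$$\int_0^\infty\Big(\frac{F(t)}{1+t}+L(t)\Big)dt=2D(X)+\cW .$$
\end{lemma}

\begin{proof}
Taking the trace in \eqref{riccati} gives
$$-F'=\Tr P_t^2+\frac{2F}{1+t}+w .$$
So $F$ is non-increasing and integrable. Thus $tF(t)\to0$ at both ends of $(0,\infty)$, and $\int_0^\infty t(-F')\,dt=2D(X)$. The first claim follows. For the second, $\Id-tA_t=\frac{\Id}{1+t}-tP_t$, whence
$$\frac{F}{1+t}+L=\frac{2F}{1+t}-t\Tr P_t^2=2F+tF'+tw .$$
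The integral of the right-hand side is $4D(X)-2D(X)+\cW$.
\end{proof}

\section{A result for the score of a sum}\label{s:score}

We begin with the dual form of the Poincar\'e inequality. It is obtained by the Hilbert space argument of \cite{CFP2}, where $e(x)=x$.

\begin{lemma}\label{kernel}
Let $X$ have spectral gap at least $c$, and let $e:\R^d\to\R^d$ be such that $e(X)$ is centered and square integrable. There is a map $U$, with values in $d\times d$ matrices, such that
\begin{equation}\label{dual}
\E[u(X)\,e(X)]=\E[U(X)\nabla u(X)]
\end{equation}
for every admissible $u:\R^d\to\R$. Its mean $\overline U=\E\,U(X)$ and its centered version $V=U-\overline U$ satisfy
$$\overline U=\E[e(X)X^T],\qquad \E[V(X)V(X)^T]\le\frac1c\Cov\big(e(X)\big).$$
\end{lemma}

\begin{proof}
Fix $\theta\in\R^d$. By \eqref{gap}, the linear form $\nabla u\mapsto\E[u(X)\,\theta\cdot e(X)]$ is well defined on the gradients of admissible functions. Its squared norm in $L^2$ of the law of $X$ is at most $\E(\theta\cdot e(X))^2/c$. The vector field which represents it in the closure of this space of gradients depends linearly on $\theta$; call it $U^T\theta$. This proves \eqref{dual} and $\E[UU^T]\le\Cov(e(X))/c$. Centering can only decrease $\E[UU^T]$, and linear functions $u$ give the value of $\overline U$.
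\end{proof}

The next lemma is the key observation.

\begin{lemma}\label{exchange}
Keep the notation of Lemma~\ref{kernel}. Let $Z=aX+bY+\Omega$, where $X,Y,\Omega$ are independent, $Y$ is regular and $a,b\ne0$. Let $\zeta$ be a square integrable random vector with $\E[\zeta\,|\,Z]=a\rho_Z(Z)$. Then
$$\Theta=b\,\big(e(X)-\overline U\zeta\big)-a\,V(X)^T\rho_Y(Y)$$
satisfies $\E[\Theta\cdot\rho_Z(Z)]=0$.
\end{lemma}

\begin{proof}
Write $g=\rho_Z$. Since $Z$ is regular, $g(Z)$ and $\nabla g(Z)$ are square integrable. By Fubini's theorem, the coordinates of $g(Z)$ are almost surely admissible as functions of $X$ alone, and as functions of $Y$ alone. Applying \eqref{dual} conditionally on $(Y,\Omega)$, we get
$$\E[e(X)\cdot g(Z)]=a\sum_{k,l}\E\big[U_{kl}(X)\,\partial_lg_k(Z)\big].$$
Now $g$ is a gradient, so $\partial_lg_k=\partial_kg_l$. Applying \eqref{ibp} in the variable $Y$, conditionally on $(X,\Omega)$, we find
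$$b\,\E[e(X)\cdot g(Z)]=a\sum_{k,l}\E\big[U_{kl}(X)\,\rho_{Y,k}(Y)\,g_l(Z)\big]=a\,\E\big[U(X)^T\rho_Y(Y)\cdot g(Z)\big].$$
On the other hand, the assumption on $\zeta$ and \eqref{proj} give
$$b\,\E[\overline U\zeta\cdot g(Z)]=ab\Tr(\overline UA_Z)=a\,\E\big[\overline U^T\rho_Y(Y)\cdot g(Z)\big].$$
Subtract the last identity from the previous one.
\end{proof}

\begin{proposition}\label{blocks}
In the setting of Lemma~\ref{deficit}, suppose that each $X_i$ has spectral gap at least $c$. Let $\Sigma_i=\Cov(X_i)$, $A_i=A_{X_i}$ and $\psi_i=\Sigma_i\rho_i-X_i$. There are random vectors $K_{ij}$, $i\ne j$, with the following properties.
\begin{enumerate}
\item[(i)] $\E\big[(a_j\psi_i-a_iK_{ij})\cdot\rho_Z(Z)\big]=0$.
\item[(ii)] $K_{ij}$ is orthogonal in $L^2$ to every function of a single $X_k$, and to $K_{kl}$ unless $\{k,l\}=\{i,j\}$.
\item[(iii)] $c\,\big(\E|K_{ij}|^2+\E|K_{ji}|^2\big)\le\Tr(A_j\Sigma_i+A_i\Sigma_j)-2d$.
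\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{kernel} to $X_i$ with $e(X_i)=A_i^{-1}\rho_i-X_i$. The resulting kernel has mean $\overline U_i=A_i^{-1}-\Sigma_i$, so that $e(X_i)-\overline U_i\rho_i=\psi_i$. Define $K_{ij}=V_i(X_i)^T\rho_j$. Then (i) is Lemma~\ref{exchange} with $\zeta=\rho_i$. The vector $K_{ij}$ is a product of independent centered factors, so its mean in either of its two variables is zero; this gives (ii). By independence and \eqref{CR},
\begin{equation}\label{Knorm}
\E|K_{ij}|^2=\Tr\big(A_j\,\E[V_iV_i^T]\big)\le\frac1c\Tr\big(A_j(\Sigma_i-A_i^{-1})\big).
\end{equation}
Since $A_jA_i^{-1}$ has positive eigenvalues and $x+1/x\ge2$ for $x>0$, we have $\Tr(A_jA_i^{-1})+\Tr(A_iA_j^{-1})\ge2d$. This gives (iii).
\end{proof}

Without the transposition, \eqref{Knorm} would involve $\E[V_i^TV_i]$, of which Lemma~\ref{kernel} controls only the trace. One would then lose the operator norm of $A_j$.

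\section{Proof of Theorems \ref{sums} and \ref{pairs}}\label{s:sums}

In both theorems $c\le1$, and the assumptions on the means, covariances and spectral gaps pass to the evolutes. By Lemma~\ref{transfer} it is enough to prove suitable linear inequalities for $I$ when the summands are regular. We use the notation of Proposition~\ref{blocks} and write $I_i=I(X_i)$, $J_i=J(X_i)$.

\begin{proof}[Proof of Theorem~\ref{sums}]
We may assume that $n\ge2$ and that no $a_i$ vanishes. By isotropy $\psi_i=\rho_i-X_i$ and $\E|\psi_i|^2=\E[\psi_i\cdot\rho_i]=J_i-d=I_i$. Take
$$\Theta=\sum_{i\ne j}a_ia_j\,(a_j\psi_i-a_iK_{ij})=\sum_ia_i(1-a_i^2)\psi_i-\sum_{i<j}a_ia_j\,(a_iK_{ij}+a_jK_{ji}).$$
It is orthogonal to $\rho_Z(Z)$ by (i). By (ii),
$$\E\Big[\Theta\cdot\sum a_i\rho_i\Big]=\sum_ia_i^2(1-a_i^2)I_i .$$
By (ii), the Cauchy--Schwarz inequality and (iii),
$$\E|\Theta|^2\le\sum_ia_i^2(1-a_i^2)^2I_i+\frac1c\sum_{i<j}a_i^2a_j^2(a_i^2+a_j^2)(I_i+I_j).$$
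Lemma~\ref{deficit} therefore gives $I(Z)\le\sum p_iI_i$ for every $s>0$, with the positive weights
$$p_i=a_i^2\big(1-s(1-a_i^2)\big)^2+\frac{s^2}{c}\sum_{j\ne i}a_i^2a_j^2(a_i^2+a_j^2).$$
Let $\beta=\sum a_i^6$. Then $\beta\ge\alpha^2$ by Cauchy--Schwarz, and since $2/c\ge1$,
\begin{align*}
\sum p_i&=1-2s(1-\alpha)+s^2\Big(1-2\alpha+\beta+\frac2c(\alpha-\beta)\Big)\\
&\le1-2s(1-\alpha)+s^2(1-\alpha)\Big(1-\alpha+\frac{2\alpha}c\Big).
\end{align*}
For $s=(1-\alpha+2\alpha/c)^{-1}$ the last expression equals $\frac{2\alpha}{2\alpha+c(1-\alpha)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pairs}]
Let $a_1=\sqrt\lambda$ and $a_2=\sqrt{1-\lambda}$. The assumption $\Sigma_1+\Sigma_2=2\,\Id$ gives $I_1+I_2=J_1+J_2-2d$. By \eqref{proj}, $\E[a_2\rho_1-a_1\rho_2\,|\,Z]=0$. Together with (i), this shows that
\begin{align*}
\Theta&=(a_2\psi_1-a_1K_{12})+(a_1\psi_2-a_2K_{21})+(\Id-\Sigma_1)(a_2\rho_1-a_1\rho_2)\\
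&=a_2(\rho_1-X_1)+a_1(\rho_2-X_2)-(a_1K_{12}+a_2K_{21})
\end{align*}
is orthogonal to $\rho_Z(Z)$. By (ii) and Cauchy--Schwarz,
$$\E[\Theta\cdot(a_1\rho_1+a_2\rho_2)]=a_1a_2(I_1+I_2),\qquad \E|\Theta|^2\le I_1+I_2+\E|K_{12}|^2+\E|K_{21}|^2 .$$
We have $\Tr(A_i\Sigma_i)\ge d$ by \eqref{CR}, so the right-hand side of (iii) is
$$2(J_1+J_2)-\Tr(A_1\Sigma_1+A_2\Sigma_2)-2d\le2(I_1+I_2).$$
In the isotropic case it equals $I_1+I_2$. Hence $\E|\Theta|^2\le(I_1+I_2)/\kappa$, with $\kappa=\frac c{2+c}$ in general and $\kappa=\frac c{1+c}$ in the isotropic case. Lemma~\ref{deficit} with $s=\kappa a_1a_2$ yields
$$I(Z)\le\lambda I_1+(1-\lambda)I_2-\kappa\lambda(1-\lambda)(I_1+I_2).$$
The coefficients of $I_1$ and $I_2$ are positive, so Lemma~\ref{transfer} applies.
\end{proof}

\section{Information production without log-concavity}\label{s:production}

We now prove Theorem~\ref{hess}. As at the end of Section~\ref{s:classical}, $X$ is isotropic with finite entropy and $Z=(X+Y)/\sqrt2$. For $0\le u\le v/3$ put
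$$Q_{u,v}=(\Id-uA_v)^{-1}.$$
This matrix commutes with $A_v$, and its eigenvalues lie in $[1,3/2]$ by \eqref{Abounds}.

\begin{lemma}\label{overlap}
Let $t>0$, $v=3t/2$ and $Q=Q_{t/2,v}$. Then
$$J(Z_t)\le\Tr(QA_v)+\frac t3\Tr(Q^2W_v).$$
\end{lemma}

\begin{proof}
Let $B$ be a standard Brownian motion in $\R^d$, independent of $(X,Y)$, and let $S=X+Y+B_{2t}$. Then $S/\sqrt2$ has the law of $Z_t$, so $J(Z_t)=2J(S)$. The increments
$$B'=B_{3t/2},\qquad B''=B_{2t}-B_{t/2}$$
both have covariance $v\,\Id$, and their correlation is $2/3$. Write $A=A_v$ and
$$R'=\rho_v(X+B')-AB',\qquad R''=\rho_v(Y+B'')-AB'' .$$
Apply \eqref{proj} to each of $X+B'$, $Y+B''$, $B'$, $B''$ and $B_{2t}$, all of which are regular and independent of the rest of $S$. This gives
$$\E[R'\,|\,S]=\E[R''\,|\,S]=(\Id-vA)\rho_S(S),\qquad \E[B_{2t}\,|\,S]=2t\,\rho_S(S).$$
Thus $\Xi=\frac12Q(R'+R''+AB_{2t})$ satisfies $\E[\Xi\,|\,S]=\rho_S(S)$, and $J(S)\le\E|\Xi|^2$.

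Gaussian integration by parts gives $\E[\rho_v(X+B')B'^T]=vA$. So $R'$ is uncorrelated with $B'$, hence with $B_{2t}$, and $\Cov(R')=A-vA^2$. The same holds for $R''$. Therefore
\begin{align*}
2\,\E|\Xi|^2&=\Tr\big(Q^2(A-vA^2+tA^2)\big)+\E[QR'\cdot QR'']\\
&=\Tr(QA)+\E[QR'\cdot QR''].
\end{align*}

Define $m$ by $m(B')=\E[QR'\,|\,B']$. Since $X$, $Y$ and $B$ are independent, the last expectation equals $\E[m(B')\cdot m(B'')]$. Let $m=\sum m_k$ be the Hermite expansion of $m$ for the law of $B'$. We have just seen that $m_1=0$, and $m_0=0$ because $R'$ is centered. By Mehler's formula,
$$\E[m(B')\cdot m(B'')]=\sum_{k\ge2}\Big(\frac23\Big)^k\E|m_k(B')|^2\le\frac29\sum_{k\ge2}k\,\E|m_k(B')|^2=\frac{2v}9\,\E\|\nabla m(B')\|^2 .$$
Finally, $m$ is the average over $X$ of the maps $b\mapsto Q(\rho_v(X+b)-Ab)$. Jensen's inequality in the Gaussian Sobolev space gives
$$\E\|\nabla m(B')\|^2\le\E\|Q(H_v-A)\|^2=\Tr(Q^2W_v),$$
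and $2v/9=t/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hess}]
Fix $t$ and let $v$ run over $[t,3t/2]$. The matrix $Q_{v-t,v}A_v$ is the inverse of $A_v^{-1}-(v-t)\Id$. By \eqref{riccati}, the derivative of the latter in $v$ is $A_v^{-1}W_vA_v^{-1}$. Hence
$$\frac{d}{dv}\Tr(Q_{v-t,v}A_v)=-\Tr(Q_{v-t,v}^2W_v).$$
At $v=t$ the trace on the left is $J(X_t)$. Combining this with Lemma~\ref{overlap},
$$J(X_t)-J(Z_t)\ge\int_t^{3t/2}\Tr(Q_{v-t,v}^2W_v)\,dv-\frac t3\Tr\big(Q_{t/2,3t/2}^2W_{3t/2}\big).$$
We integrate over $t\in(0,\infty)$. Both terms on the right are integrable, because $\cW<\infty$. In the first we exchange the integrals and use
$$\int_0^{v/3}Q_{u,v}^2\,du=\frac v3\,Q_{v/3,v}.$$
In the second we substitute $v=3t/2$. By \eqref{dB2} the result is
$$2\delta(X)\ge\int_0^\infty v\,\Tr\Big[\Big(\frac13Q_{v/3,v}-\frac4{27}Q_{v/3,v}^2\Big)W_v\Big]dv .$$
The concave function $q\mapsto\frac q3-\frac{4q^2}{27}$ takes the values $\frac5{27}$ and $\frac16$ at the ends of $[1,3/2]$, so it is at least $\frac16$ there. Since $W_v\ge0$, we get $2\delta(X)\ge\cW/6$.
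\end{proof}

\begin{remark}
The marginal inequality of \cite[Section 3]{BN} implies that $\E\|\nabla\rho_Z(Z)\|^2\le\E\|\nabla\rho_X(X)\|^2$ for $Z=(X+Y)/\sqrt2$, and this deduction does not use convexity. The conclusion fails for some regular $X$. Otherwise \eqref{riccati} would make $j(t)=J(X_t)-J(Z_t)$ non-increasing for every $X$. Take for $X$ a symmetric random sign. We have $J(X_t)=t^{-1}-t^{-2}\,\E\Var(X\,|\,X_t)$, and likewise for $Z$. Both $X$ and $Z$ take finitely many values, so the expected conditional variances are exponentially small in $1/t$, and $j(t)\to0$ as $t\to0$. As $j\ge0$, it would vanish identically. This would force $\delta(X_t)=0$, although $X_t$ is not Gaussian. So log-concavity cannot be dropped from the marginal inequality itself.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{s:main}

The constant $\frac c{2+c}$ is the case $n=2$, $\alpha=1/2$ of Theorem~\ref{sums}. There we lost a factor $2$ by using Cauchy--Schwarz on the correlation of $K_{12}$ and $K_{21}$. To recover it, we build the kernel on $X$ rather than on $X_t$. The correlation then involves only the part of the score that does not depend on the noise, and this part is controlled by the function $L$ of Lemma~\ref{Lint}.

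\begin{lemma}\label{refined}
Let $X$ be as in Theorem~\ref{main}. For every $t>0$ and $s\in[0,1]$,
$$J(X_t)-J(Z_t)\ge(2s-s^2)\big(F(t)-t\,w(t)\big)-\frac{s^2}{c}\,\frac{F(t)+L(t)}{1+t}.$$
\end{lemma}

\begin{proof}
Let $X_t=X+\sqrt t\,G$ and $Y_t=Y+\sqrt t\,G'$, with $X,Y,G,G'$ independent, and realize $Z_t$ as $(X_t+Y_t)/\sqrt2$. We drop $t$ from the notation for $A$, $P$, $F$, $L$, and write $\rho=\rho_t(X_t)$, $\rho'=\rho_t(Y_t)$. Put $M=A^{-1}/(1+t)$. Then $0\le M\le\Id$ and $A(\Id-M)=P$.

\medskip\noindent\emph{Step 1: splitting the score.}
Let $\bar\rho(X)=\E[\rho\,|\,X]$ and define $R$ by
$$\rho=\bar\rho(X)+\sqrt t\,AG+R .$$
Since $\E[\rho\,G^T]=\sqrt t\,A$, the vector $R$ is uncorrelated with $G$ as well as with every function of $X$. With $\Gamma=\Cov(R)$ we therefore have
\begin{equation}\label{barrho}
\Cov\big(\bar\rho(X)\big)=A-tA^2-\Gamma\le A(\Id-tA).
\end{equation}
The Gaussian Poincar\'e inequality, applied to $\rho-\sqrt t\,AG$ conditionally on $X$, gives $\Tr\Gamma\le t\,w(t)$. So the number $F_*=F-\Tr(M\Gamma)$ satisfies
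\begin{equation}\label{Fstar}
F-t\,w(t)\le F_*\le F .
\end{equation}

\medskip\noindent\emph{Step 2: the kernel.}
Apply Lemma~\ref{kernel} to $X$ and
$$e(X)=M\bar\rho(X)-\frac X{1+t}=M\rho-\frac{X_t}{1+t}-MR .$$
The vectors $e(X)$ and $MR$ are uncorrelated, and by \eqref{CR} their sum has covariance $(\Id-M)/(1+t)$. Hence
\begin{equation}\label{Vbound}
c\,\E[V(X)V(X)^T]\le\frac{\Id-M}{1+t}-M\Gamma M .
\end{equation}
Also $\E[\rho X^T]=\Id-tA$, so $\overline U=M(\Id-tA)-\frac{\Id}{1+t}=M-\Id$. Define
$$\psi=e(X)-\overline U\rho=\rho-\frac{X_t}{1+t}-MR,\qquad K=V(X)^T\rho' ,$$
and let $\psi'$, $K'$ be obtained by exchanging $(X,G)$ and $(Y,G')$. We apply Lemma~\ref{exchange} to the sum $X+Y_t+\sqrt t\,G$, with $a=b=1$ and $\zeta=\rho$. It shows that $\psi-K$ is orthogonal to the score of $X_t+Y_t$. By symmetry,
$$\Theta=\frac{\psi+\psi'-K-K'}{\sqrt2}$$
is orthogonal to $\rho_{Z_t}(Z_t)$. The vectors $K$ and $K'$ have zero conditional mean given $(X,G)$, and also given $(Y,G')$. Lemma~\ref{deficit} thus gives
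\begin{equation}\label{threeterms}
J(X_t)-J(Z_t)\ge2s\,\E[\psi\cdot\rho]-s^2\big(\E|\psi|^2+\E|K|^2+\E[K\cdot K']\big).
\end{equation}

\medskip\noindent\emph{Step 3: the four terms.}
We have $\E[\rho R^T]=\Gamma$ and $\E[X_tR^T]=0$. Since $M^2\le M$,
$$\E[\psi\cdot\rho]=F_*,\qquad \E|\psi|^2=F-2\Tr(M\Gamma)+\Tr(M^2\Gamma)\le F_* .$$
By independence and \eqref{Vbound},
$$\E|K|^2=\Tr\big(A\,\E[VV^T]\big)\le\frac{F_*}{c(1+t)} .$$
For the last term we first integrate out $G$ and $G'$. We then use Cauchy--Schwarz, \eqref{barrho} and \eqref{Vbound}:
\begin{align*}
\E[K\cdot K']&=\E\big[V(X)^T\bar\rho(Y)\cdot V(Y)^T\bar\rho(X)\big]\le\E|V(X)^T\bar\rho(Y)|^2\\
&\le\frac{\Tr\big[A(\Id-tA)(\Id-M)\big]}{c(1+t)}=\frac{L}{c(1+t)} .
\end{align*}
Substitute these estimates in \eqref{threeterms} and use \eqref{Fstar}.
\end{proof}

\begin{proof}[Proof of \eqref{jump}]
Take $s=\frac c{1+c}$, so that $s^2(1+1/c)=s$. Integrate Lemma~\ref{refined} over $t$, bounding $\frac L{1+t}$ by $L$. By \eqref{dB2} and Lemma~\ref{Lint},
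\begin{align*}
2\delta(X)&\ge(2s-s^2)\big(2D(X)-\cW\big)-\frac{s^2}c\big(2D(X)+\cW\big)\\
&=2s\,D(X)-s\Big(2+\frac{1-c}{1+c}\Big)\cW\ \ge\ 2s\,D(X)-3s\,\cW .
\end{align*}
Theorem~\ref{hess} says that $\cW\le12\,\delta(X)$. Hence $(1+18s)\,\delta(X)\ge s\,D(X)$, and $\frac s{1+18s}=\frac c{1+19c}$.
\end{proof}

\begin{proof}[Proof of the converse]
Both $\delta$ and $D$ are additive over independent coordinates, and \eqref{gap} tensorizes, so we may take $d=1$. Let $\nu$ be the centered Gaussian law of variance $1/c$. Let $X$ have the law
$$\mu=(1-c)\,\delta_0+c\,\nu ,$$
where $\delta_0$ is the Dirac mass at $0$. Then $X$ is isotropic. Given a smooth $u\in L^2(\mu)$, apply the Poincar\'e inequality of $\nu$ to the odd extensions of $u-u(0)$ from each of the two half-lines, and add. This gives $c\int(u-u(0))^2d\nu\le\int u'^2\,d\nu$. Hence
$$\Var_\mu(u)\le c\int\big(u-u(0)\big)^2d\nu\le\int u'^2\,d\nu\le\frac1c\int u'^2\,d\mu .$$
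So $X$ has spectral gap at least $c$. Its evolute $\widehat X_t$ then satisfies all the hypotheses of the theorem.

The law of $\widehat X_t$ is a mixture of two Gaussians. One has weight $1-c$ and variance $t/(1+t)$, while the variance of the other has a positive limit as $t\to0$. The normalized sum of two copies is a mixture of three Gaussians, among which only one, of weight $(1-c)^2$, degenerates; its variance is again $t/(1+t)$. The entropy of a mixture of $k$ laws differs from the average of their entropies by at most $\log k$. Thus, as $t\to0$,
$$D(\widehat X_t)=\frac{1-c}2\log\frac1t+O(1),\qquad \delta(\widehat X_t)=\frac{(1-c)-(1-c)^2}2\log\frac1t+O(1),$$
and $\delta(\widehat X_t)/D(\widehat X_t)\to c$.
\end{proof}

We have not tried to optimize the number $19$, and we do not know the exact value of the best constant for a given $c$.

\section{Links with the central limit theorem}

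Let $X_1,X_2,\dots$ be independent copies of an isotropic vector $X$ with spectral gap at least $c$, and let $S_n=(X_1+\dots+X_n)/\sqrt n$. Theorem~\ref{sums} with $\alpha=1/n$ gives
\begin{equation}\label{clt}
D(S_n)\le\frac{2}{2+c(n-1)}\,D(X),\qquad I(S_n)\le\frac{2}{2+c(n-1)}\,I(X).
\end{equation}
In \cite{DWX} these inequalities are proved with $c/d$ in place of $c$. The earlier bound of \cite{CFP2} for $D(S_n)$ is of order $(\log n)/n$ and requires finite Fisher information.

For log-concave vectors the spectral gap can now be removed from \eqref{clt}. The Kannan--Lov\'asz--Simonovits conjecture has recently been proved: there is a universal $c_0>0$ such that every isotropic log-concave vector, in any dimension, has spectral gap at least $c_0$. See \cite[Theorem 1.1]{BKL}, and \cite{BK} for the value $c_0=1/25$. These preprints are used only in the following statement.

\begin{corollary}
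For every isotropic log-concave random vector $X$ in $\R^d$ and every $n\ge1$,
$$D(S_n)\le\frac{2}{c_0\,n}\,D(X).$$
\end{corollary}

Maitre \cite{M} proved that $D(S_n)\le\frac Cn\min\{1+\log^2(ed)\,D(X),\,d\}$ for such vectors, with $C$ universal. He proposed removing the logarithmic factor and the additive term from the first of these two bounds, and the corollary does both.

\end{document}
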